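\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}

\newcommand{\bt}{\beta_1^{(2)}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathcal L}
\newcommand{\e}{\varepsilon}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Prescribing the first $\ell^2$-Betti number of a simple group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the first $\ell^2$-Betti numbers of infinite simple groups generated by $n\ge 2$ elements are exactly the real numbers in $[0,n-1)$. Osin and Thom had shown that these numbers come arbitrarily close to $n-1$. For every odd prime $p$, we construct finitely generated simple $p$-groups with arbitrarily large first $\ell^2$-Betti number, which disproves the $p$-group case of a conjecture of the same authors. We also show that every positive integer is the first $\ell^2$-Betti number of a countable torsion free group with two conjugacy classes.
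\end{abstract}

\section{Introduction}

If an infinite group $G$ is generated by $n$ elements, then its first $\ell^2$-Betti number satisfies
\begin{equation}\label{triv}
0\le \bt(G)\le n-1,
\end{equation}
and the upper bound is attained only by the free group of rank $n$. Osin and Thom \cite[Theorem 1.1]{OT} discovered that simplicity does not improve this bound: for every $n\ge2$ and $\e>0$ there is an $n$-generated infinite simple group $Q$ with $\bt(Q)\ge n-1-\e$. Their argument estimates $\bt(Q)$ but does not compute it. Our main result determines all the values that occur.

\begin{thm}\label{main1}
Let $n\ge 2$ be an integer and let $\beta$ be a real number. There is an infinite simple group $Q$ generated by $n$ elements with $\bt(Q)=\beta$ if and only if $0\le\beta<n-1$.
\end{thm}

Write ${\rm d}(Q)$ for the minimal number of generators of $Q$. By the theorem, ${\rm d}(Q)>\bt(Q)+1$ for every finitely generated infinite simple group, and we obtain the following.

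\begin{cor}
Every real $\beta\ge0$ is the first $\ell^2$-Betti number of an infinite simple group $Q$ with ${\rm d}(Q)=\lfloor\beta\rfloor+2$. No such group has fewer generators.
\end{cor}

Finitely generated groups with uncountably many values of $\bt$ were known from a construction of Gaboriau \cite[Proposition VI.16]{Gab}, see \cite[Proposition 5.1]{IT}. Those groups are amalgamated products. The result closest to Theorem \ref{main1} is due to Fournier-Facio and Sauer \cite{FS}, who prescribe the \emph{second} $\ell^2$-Betti number of a simple group. We follow them in imposing relations $u^q=1$ with exponents of our choice. Their computation, however, rests on a higher form of property (T), which forces $\bt=0$. Petrosyan and Sun \cite{PS} compute $\ell^2$-Betti numbers of Dehn fillings in another setting, that of virtually special groups.

The difficulty in degree one is the following. If $u$ has order $q$, the relation $u^q=1$ lowers the dimension of the space of $\ell^2$-cocycles by at most $1/q$. This is the estimate of Peterson and Thom \cite{PT} used in \cite{OT}. We need each of infinitely many relations to lower it by exactly $1/q$, with coefficients in the regular representation of the limit group. Semicontinuity of $\bt$ does not give this, because the errors accumulate. Instead, we show that the Fox Jacobian of the first $j$ relations has a spectral gap which survives in all later quotients.

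Simplicity in \cite{OT}, and in our proof of Theorem \ref{main1}, comes from torsion elements of coprime orders. Regarding such torsion as essential, Osin and Thom conjectured \cite[Conjecture 6.1]{OT} that
\begin{equation}\label{conj}
\bt\big(G/\nc{g_1,\dots,g_k}\big)\ge\bt(G)-k
\end{equation}
whenever $G$ is a $p$-group or is torsion free. For $m\ge3$, the next theorem disproves this for $p$-groups.

\begin{thm}\label{main2}
For every odd prime $p$, every integer $m\ge2$ and every $\e>0$, there is an infinite simple $p$-group $Q$ generated by $2m$ elements with $\bt(Q)\ge m-1-\e$.
\end{thm}

Earlier torsion groups with $\bt>0$ include the $p$-groups of L\"uck and Osin \cite{LO} and the hereditarily just infinite groups of Kionke and Schesler \cite{KS}. All of them are residually finite. In contrast with Theorem \ref{main2}, a finitely generated residually-$p$ just infinite group has $\bt=0$ \cite{JK}.

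In the torsion free case, Fisher and Lodha \cite{FL} found countable locally free groups that are normally generated by one element and have any prescribed positive integer as $\bt$. This disproves (\ref{conj}) and \cite[Conjecture 1.3]{OT}. We observe that torsion free counterexamples can even be simple.

\begin{thm}\label{main3}
For every integer $n\ge1$ there is a countable torsion free group $Q$ with exactly two conjugacy classes and $\bt(Q)=n$.
\end{thm}

Like the groups in \cite{FL}, these are not finitely generated. Whether finitely generated torsion free counterexamples exist is not decided here; see Section 6.

\section{Preliminaries}

We use the same symbol for an element and for its images in quotient groups. The algebra $\C G$ acts on $\ell^2G$ by left convolution, $\tau$ is its canonical trace, and $\dim$ is the von Neumann dimension; see \cite{Lueck}. If $u\in G$ has finite order $q$, then $p_u=\frac1q\sum_{i=0}^{q-1}u^i$ is a projection of trace $1/q$.

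Let $A\to G$ be a homomorphism with $A$ finitely generated. The space $Z^1(A,\ell^2G)$ of maps satisfying $c(ab)=c(a)+ac(b)$ is a Hilbert module via evaluation on generators. If $A$ is an infinite subgroup of $G$, then
\begin{equation}\label{dimZ}
\dim Z^1(A,\ell^2G)=\bt(A)+1.
\end{equation}
For $A=G$ this is in \cite{PT}, and the general case follows by induction of Hilbert modules. Suppose that the image of $u\in A$ in $G$ has order $q$. Then $c(u^q)=q\,p_uc(u)$, so
\begin{equation}\label{descend}
c \text{ factors through } A/\nc{u^q}\quad\Longleftrightarrow\quad p_uc(u)=0 .
\end{equation}

We refer to \cite{Osi06} for relative hyperbolicity. A non-elementary hyperbolic group is hyperbolic relative to a subgroup if and only if the subgroup is quasiconvex and almost malnormal \cite{Bow,Osi06}. A group that is hyperbolic relative to a hyperbolic subgroup is hyperbolic \cite[Theorem 2.40]{Osi06}. An element $s$ of infinite order in a hyperbolic group is \emph{special} if the maximal virtually cyclic subgroup $E(s)$ containing it is $\langle s\rangle$. The group is then hyperbolic relative to $\langle s\rangle$.

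Let $\Gamma$ be generated by a finite set $S$ and hyperbolic relative to $P$. We write $|g|_P$ for the word length with respect to $S\sqcup P$. In the corresponding Cayley graph, a \emph{component} of a path is a maximal nontrivial subpath labelled by letters from $P$. Two components are \emph{connected} if they lie in the same left coset of $P$. A component is \emph{isolated} if it is connected to no other.

For $N\lhd P$, put $\bar P=P/N$ and $\bar\Gamma=\Gamma/\nc N$. A statement holds for \emph{sufficiently deep} $N$ if it holds for every $N$ that avoids a certain finite subset of $P\setminus\{1\}$.

\begin{thm}[Osin]\label{DF}
There are constants $\delta,L$ and a finite set $\Omega\subseteq P$ such that, for every finite $B\subseteq\Gamma$, the following hold for all sufficiently deep $N\lhd P$.
\begin{enumerate}
\item[(a)] $\bar P$ embeds in $\bar\Gamma$, the group $\bar\Gamma$ is hyperbolic relative to $\bar P$, and $\Gamma\to\bar\Gamma$ is injective on $B$.
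\item[(b)] The Cayley graph of $\bar\Gamma$ with respect to $S\sqcup\bar P$ is $\delta$-hyperbolic. The label of an isolated component of a cycle of length $\ell$ in this graph is a product of at most $L\ell$ elements of $\Omega^{\pm1}$.
\end{enumerate}
\end{thm}

Part (a) is \cite[Theorem 1.1]{Osi07}. By \cite[Lemma 5.3]{Osi07}, the relative presentations of $\bar\Gamma$ induced by a fixed finite relative presentation of $\Gamma$ satisfy one linear isoperimetric inequality. Part (b) follows from this and \cite[Lemma 2.27]{Osi06}; compare the proof of \cite[Proposition 2.3]{AGM}.

By a \emph{language} in $\Gamma$ we mean a set $\LL$ of words in a finite subset of $\Gamma$ that is closed under taking subwords. We call $\LL$ \emph{transverse to $P$} if no nonempty word of $\LL$ represents $1$, and there are $\lambda,C>0$ such that
\[
|w|_P\ge\lambda\|w\|-C\qquad\text{for all } w\in\LL ,
\]
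where $\|w\|$ is the number of letters of $w$. This does not depend on $S$.

\begin{lem}\label{persist}
If $\LL$ is transverse to $P$ in $\Gamma$, then it is transverse to $\bar P$ in $\bar\Gamma$ for all sufficiently deep $N$.
\end{lem}

\begin{proof}
We may assume that $S$ contains the letters of $\LL$. Fix $R$. We first show that, for sufficiently deep $N$, we have $|g|_{\bar P}=|g|_P$ whenever $g$ is represented by a word $V$ in $S$ of length at most $R$. Let $W$ be a shortest word in $S\sqcup\bar P$ representing $g$ in $\bar\Gamma$. Its components are single letters, and they are isolated in the cycle labelled $WV^{-1}$. By Theorem \ref{DF}(b), each is a product of at most $2RL$ elements of $\Omega^{\pm1}$. So $W$ lifts to a word of the same length in $S\sqcup P$, whose value lies in a finite subset of $\Gamma$ independent of $N$. By Theorem \ref{DF}(a), that value is $g$ when $N$ is sufficiently deep.

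Thus the words of $\LL$ label $R$-local quasi-geodesics in a $\delta$-hyperbolic graph, with constants independent of $R$ and $N$. For $R$ large, the local-to-global principle \cite[Chapter 3]{CDP} gives $\lambda',C'>0$, independent of $N$, with $|w|_{\bar P}\ge\lambda'\|w\|-C'$ for all $w\in\LL$. Words longer than $C'/\lambda'$ are therefore nontrivial in $\bar\Gamma$. The finitely many remaining nonempty words are nontrivial by Theorem \ref{DF}(a).
\end{proof}

The next lemma is a standard fact going back to \cite{Ols}.

\begin{lem}\label{discr}
Let $H$ be a non-elementary hyperbolic group with no nontrivial finite normal subgroup, and let $\{1\}\ne M\lhd H$. For every finite set $\mathcal F\subseteq (H*\langle t\rangle)\setminus\{1\}$ there is $h\in M$ of infinite order such that the retraction $H*\langle t\rangle\to H$, $t\mapsto h$, kills no element of $\mathcal F$.
\end{lem}

\begin{proof}
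Up to conjugacy, we only need to consider elements $h_1t^{n_1}\cdots h_rt^{n_r}$ with all $h_i\ne1$ and $n_i\ne0$. By \cite[Proposition 3.4]{OT}, $M$ contains a special element $s$. The subgroup $\langle s\rangle$ has infinitely many conjugates, and they pairwise intersect trivially. So we may assume that it contains none of the finitely many $h_i$. Add the $h_i$ to the generating set of $H$.

A relation $h_1s^{n_1K}\cdots h_rs^{n_rK}=1$ gives a cycle of length $2r$ in which consecutive $\langle s\rangle$-components are not connected. If some two components are connected, take such a pair as close together as possible, and close up the subpath between them by at most one edge. In either case we get a cycle of length at most $2r$ with an isolated component labelled $s^{n_iK}$. For large $K$ this contradicts Theorem \ref{DF}(b) for the trivial filling. Take $h=s^K$.
\end{proof}

\section{Relations with a prescribed exponent}

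Throughout Sections 3 and 4, $H$ is a non-elementary hyperbolic group with no nontrivial finite normal subgroup. We call a group $G\ge H$ \emph{admissible} if it is hyperbolic relative to $H$. Such a group is hyperbolic. It has no nontrivial finite normal subgroup, since such a subgroup would be centralized by a finite index subgroup of $H$, and so would lie in $H$ by almost malnormality.

Given an element $u$, an integer $q\ge4$ and a finite symmetric set $F$, let $\LL(u,q,F)$ be the language of all words whose letters belong alternately to $F$ and to $\{u^2,u^3,\dots,u^{q-2}\}$. Its use is the following estimate, a variant of the argument of Powers \cite{Pow}. The point is that the error term does not depend on the size of $F$.

\begin{lem}\label{powers}
Let $u$ be an element of order $q\ge4$ in a group $G$. Suppose that no nonempty word of $\LL(u,q,F)$ represents $1$. If $X\in\C G$ is supported in $F\cup\{1\}$ and is positive as an operator on $\ell^2G$, then
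\[
p_uXp_u\ge\Big(\tau(X)-2\|X\|\sqrt{3/q}\Big)\,p_u .
\]
\end{lem}

\begin{proof}
Let $U$ be a nonempty finite union of cosets $\langle u\rangle\gamma$. Call $\gamma\in U$ \emph{linked in $U$} if $f\gamma\in U$ for some $f\in F$. We claim that some coset in $U$ has at most three linked points. Suppose not. Given a linked point $\gamma$ with $f\gamma\in U$, the coset of $f\gamma$ then contains a linked point $u^if\gamma$ with $2\le i\le q-2$. Iterating, we visit some point twice. This gives a nonempty word of $\LL(u,q,F)$ representing $1$, a contradiction.

By the claim, we can list the cosets in $U$ as $C_1,\dots,C_r$ so that $C_i$ has at most three points linked in $C_i\cup\dots\cup C_r$. Delete these points from $U$, and call the result $U'$. Since $F$ is symmetric, $fU'\cap U'=\emptyset$ for all $f\in F$.

Now let $\xi\in p_u\ell^2G$ be supported in $U$; as $U$ varies, such vectors are dense in $p_u\ell^2G$. Write $\xi=\xi'+\xi''$, where $\xi'$ is the restriction of $\xi$ to $U'$. As $\xi$ is constant on each $C_i$, we have $\|\xi''\|^2\le\frac3q\|\xi\|^2$. The operator $Y=X-\tau(X)$ satisfies $\|Y\|\le\|X\|$ and $\langle Y\xi',\xi'\rangle=0$. Hence
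\[
|\langle Y\xi,\xi\rangle|\le|\langle Y\xi',\xi''\rangle|+|\langle Y\xi'',\xi\rangle|\le2\|X\|\sqrt{3/q}\,\|\xi\|^2. \qedhere
\]
\end{proof}

The next proposition produces the hypothesis of Lemma \ref{powers} and preserves it for the earlier relations. Note that $F$ is chosen after $q$.

\begin{prop}\label{step}
Let $G$ be admissible, $a\in G\setminus H$, $q\ge4$ and $\{1\}\ne M\lhd H$. Let $F\subseteq G\setminus\{1\}$ be finite and symmetric, let $B\subseteq G$ be finite, and let $\LL_1,\dots,\LL_j$ be languages in $G$ transverse to $H$. Then there is $h\in M$ of infinite order such that $u=ah$ and $\bar G=G/\nc{u^q}$ have the following properties.
\begin{enumerate}
\item[(a)] $H$ embeds in $\bar G$, and $\bar G$ is admissible.
\item[(b)] $u$ has order $q$ in $\bar G$, and $G\to\bar G$ is injective on $B$.
\item[(c)] $\LL_1,\dots,\LL_j$ and $\LL(u,q,F)$ are transverse to $H$ in $\bar G$.
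\end{enumerate}
\end{prop}

\begin{proof}
We will obtain $\bar G$ as a Dehn filling of the hyperbolic group $\Gamma=G*\langle v\mid v^q\rangle$. Put $t=a^{-1}v$ and $P=\langle H,t\rangle$.

\emph{Step 1: $P=H*\langle t\rangle$, and $P$ is quasiconvex.} Consider a product $h_0t^{\e_1}h_1\cdots t^{\e_r}h_r$ with $r\ge1$, $\e_i=\pm1$ and $h_i\in H$, where $h_i\ne1$ whenever $\e_i\ne\e_{i+1}$. It equals
\begin{equation}\label{nf}
g_0v^{\e_1}g_1\cdots v^{\e_r}g_r .
\end{equation}
For $0<i<r$, the element $g_i$ is $h_ia^{-1}$, $h_i$, $ah_ia^{-1}$ or $ah_i$, according as $(\e_i,\e_{i+1})$ is $(1,1)$, $(1,-1)$, $(-1,1)$ or $(-1,-1)$. In each case $g_i\ne1$. Also, $g_0$ is $h_0a^{-1}$ or $h_0$ according as $\e_1$ is $1$ or $-1$, and $g_r$ is $h_r$ or $ah_r$ according as $\e_r$ is $1$ or $-1$. So (\ref{nf}) is a normal form in $\Gamma$. It follows that $P=H*\langle t\rangle$ and $P\cap G=H$. As $H$ is undistorted in $G$, it also follows that $P$ is undistorted in $\Gamma$, hence quasiconvex.

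\emph{Step 2: $P$ is almost malnormal.} Let $T$ be the Bass--Serre tree of $\Gamma$. Its edges are the elements $\gamma\in\Gamma$, and $\gamma$ joins the vertices $\gamma G$ and $\gamma\langle v\rangle$. The edges in $P\cup Pa^{-1}$ form a $P$-invariant subtree $T_P$, each of whose vertices is a $P$-translate of $G$ or of $\langle v\rangle$. By (\ref{nf}), the only edges of $T_P$ at $\langle v\rangle$ are $1$ and $v^{-1}=t^{-1}a^{-1}$.

Suppose that $I=P\cap\gamma P\gamma^{-1}$ is infinite. If $I$ contains an element acting hyperbolically on $T$, its axis lies in $T_P\cap\gamma T_P$. So these subtrees share a translate of $\langle v\rangle$ together with both edges at it. Then some element of $P\gamma P$ lies in $\langle v\rangle$ and preserves $\{1,v^{-1}\}$. As $q\ge3$, this element is trivial, and $\gamma\in P$.

Otherwise, since edge stabilizers are trivial, $I$ fixes a unique vertex. This vertex is a translate of $G$ and lies in $T_P\cap\gamma T_P$. Replacing $\gamma$ by an element of $P\gamma P$, we may assume that the vertex is $G$ and that $\gamma\in G$. Then $I=H\cap\gamma H\gamma^{-1}$, and so $\gamma\in H$.

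By Steps 1 and 2, $\Gamma$ is hyperbolic relative to $P$. We generate $\Gamma$ by $v$ and a finite generating set $S$ of $G$.

\emph{Step 3: the languages $\LL(v,q,F),\LL_1,\dots,\LL_j$ are transverse to $P$.} Their nonempty words are clearly nontrivial in $\Gamma$. Let $\varphi(\gamma)$ count the syllables of the normal form of $\gamma$ that lie in $\{v^2,\dots,v^{q-2}\}$. Then $\varphi(\gamma\gamma')\le\varphi(\gamma)+\varphi(\gamma')+1$, and $\varphi$ vanishes on $G\cup\{v^{\pm1}\}\cup P$ by (\ref{nf}). Hence $|w|_P\ge\varphi(w)\ge(\|w\|-1)/2$ for $w\in\LL(v,q,F)$.

For the other languages it suffices to find $K$ with $|g|_H\le K|g|_P$ for all $g\in G$. Let $\pi(\gamma)\in G$ be the first edge of the geodesic in $T$ that starts at the vertex $G$ and ends with the edge $\gamma$. The map $\pi\colon\Gamma\to G$ is the identity on $G$, and it is constant on the edges of any subtree that misses the vertex $G$. We claim that $|\pi(\gamma)^{-1}\pi(\gamma s)|_H$ is bounded for $\gamma\in\Gamma$ and $s\in S^{\pm1}\cup\{v^{\pm1}\}\cup P$. This will provide $K$.

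If $s\in S^{\pm1}\cup\{v^{\pm1}\}$, the edges $\gamma$ and $\gamma s$ share a vertex. So either they have the same image under $\pi$, or both lie in $G$. If $s\in P$, both edges lie in $\gamma T_P$. Either this subtree misses the vertex $G$, or $\gamma P=gP$ for some $g\in G$. In the latter case $\pi(\gamma P)\subseteq gH\cup gHa^{-1}$ by (\ref{nf}). The claim follows.

\emph{Step 4: the filling.} For $h\in H$, let $N_h$ be the kernel of the retraction $P\to H$, $t\mapsto h$. By Lemma \ref{discr}, we can make $N_h$ as deep as we wish with $h\in M$ of infinite order. We have $P/N_h\cong H$ and $\Gamma/\nc{N_h}=G/\nc{(ah)^q}$, with $v$ mapping to $ah$. Now (a) and (b) follow from Theorem \ref{DF} applied to $B\cup\langle v\rangle$, and (c) follows from Lemma \ref{persist}.
\end{proof}

\section{Simple groups with prescribed first $\ell^2$-Betti number}

We deduce Theorem \ref{main1} from the following statement.

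\begin{thm}\label{tech}
For $i=1,\dots,k$, let $y_i,z_i\in H$ have the same finite order $m_i\ge1$. Put
\[
G_0=\langle H,x_1,\dots,x_k\mid x_iy_ix_i^{-1}=z_i,\ i=1,\dots,k\rangle,\qquad \kappa=\sum_{i=1}^k\frac1{m_i}.
\]
If $\bt(H)\le\beta<\bt(H)+\kappa$, then $G_0$ has a simple quotient $Q$ such that $H$ embeds in $Q$ and $\bt(Q)=\beta$.
\end{thm}

The group $G_0$ is admissible, being an HNN extension of $H$ over finite subgroups. Let $G$ be a quotient of $G_0$ in which $H$ embeds. A cocycle $c\in Z^1(H,\ell^2G)$ extends to $G_0$ with given values $c(x_i)$ if and only if
\begin{equation}\label{extend}
(1-z_i)c(x_i)=c(z_i)-x_ic(y_i),\qquad i=1,\dots,k.
\end{equation}
The right side is annihilated by $p_{z_i}=x_ip_{y_i}x_i^{-1}$, so it lies in the range of $1-z_i$. Thus every cocycle on $H$ extends to $G_0$. Moreover, $c\mapsto(c(x_i))_i$ identifies the cocycles on $G_0$ that vanish on $H$ with
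\[
V(G)=\bigoplus_{i=1}^kp_{z_i}\ell^2G,\qquad \dim V(G)=\kappa .
\]

Let $E={\rm diag}(p_{z_1},\dots,p_{z_k})$. For $a\in G_0$, the cocycle identity provides a row $D_a=D_aE$ over $\C G_0$ such that $c(a)=D_ac$ for every such $G$ and every $c\in V(G)$. Let $A_a$ be the sum of the squares of the $\ell^1$-norms of its entries. Then $\|D_a\|^2\le A_a$ for every $G$. For $a=x_i$ we may take $A_a=1$.

We will construct groups $G_j=G_{j-1}/\nc{u_j^{q_j}}$, where $u_j=a_jh_j$ with $a_j\in G_0$, $h_j\in H$ and $q_j\ge4$. We will also choose finite symmetric sets $F_j\subseteq G_{j-1}$, and we put $\LL_j=\LL(u_j,q_j,F_j)$. Call a quotient $G$ of $G_j$ \emph{$j$-good} if $H$ embeds in $G$ and, for all $l\le j$, the element $u_l$ has order $q_l$ in $G$ and no nonempty word of $\LL_l$ is trivial in $G$. For such $G$ define
\[
J_j\colon V(G)\to\bigoplus_{l\le j}p_{u_l}\ell^2G,\qquad J_jc=(p_{u_l}D_{a_l}c)_{l\le j}.
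\]
This operator is given by a matrix over $\C G_j$ that does not depend on $G$. Since $c(u_l)=c(a_l)$ for $c\in V(G)$, it follows from (\ref{descend}) that $\ker J_j$ consists of the cocycles $G_j\to\ell^2G$ that vanish on $H$. We maintain three conditions, which hold trivially for $j=0$.
\begin{enumerate}
\item[(A)] $G_j$ is admissible and $j$-good, and $\LL_1,\dots,\LL_j$ are transverse to $H$ in $G_j$.
\item[(B)] There is $\eta_j>0$ such that $\|J_j^*\xi\|^2\ge\eta_j\|\xi\|^2$ for every $j$-good group $G$ and every $\xi\in\bigoplus_{l\le j}p_{u_l}\ell^2G$.
\item[(C)] The number $r_j=\bt(H)+\kappa-\beta-\sum_{l\le j}1/q_l$ is positive.
\end{enumerate}
By (B), the operator $J_j$ is surjective for every $j$-good $G$. Therefore
\begin{equation}\label{dimker}
\dim\ker J_j=\kappa-\sum_{l\le j}\frac1{q_l}=\beta-\bt(H)+r_j\ge r_j .
\end{equation}

Let $\Pi$ be the orthogonal projection onto $\ker J_j$. For $a\in G_0$, put $\theta(a)=\tau(D_a\Pi D_a^*)$, computed for $G=G_j$. We say that $a$ is \emph{visible} at stage $j$ if $\theta(a)>0$. Equivalently, $c(a)\ne0$ for some $c\in Z^1(G_j,\ell^2G_j)$ that vanishes on $H$. In particular, the image of a visible element in $G_j$ is not in $H$.

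\begin{lem}\label{induct}
Assume {\rm (A)--(C)} at stage $j$. Let $a$ be visible, and let $q$ be an integer with
\[
q\ge48A_a^2/\theta(a)^2\qquad\text{and}\qquad 1/q<r_j .
\]
Let $\{1\}\ne M\lhd H$ and let $B\subseteq G_j$ be finite. Then {\rm (A)--(C)} can be achieved at stage $j+1$ with $a_{j+1}=a$, with $q_{j+1}=q$, with $h_{j+1}\in M$ of infinite order, and with $G_j\to G_{j+1}$ injective on $B$.
\end{lem}

\begin{proof}
Write $J=J_j$, $D=D_a$, $A=A_a$ and $\theta=\theta(a)$. As $\theta\le A$, we have $q\ge48$. Using $\ell^1$-norms, choose $C\ge\eta_j$ with $\|J\|^2\le C$ for all $j$-good groups. Choose $m\ge1$ with $A(1-\eta_j/C)^m\le\theta/4$, and put
\[
\Pi_m=(E-C^{-1}J^*J)^m,\qquad X=D\,\Pi_mD^*\in\C G_j .
\]
For every $j$-good $G$, the spectrum of $J^*J$ lies in $\{0\}\cup[\eta_j,C]$ by (B). So $\Pi\le\Pi_m\le E$ and $\|\Pi_m-\Pi\|\le(1-\eta_j/C)^m$. Consequently, on $\ell^2G$,
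\begin{equation}\label{approx}
0\le X\le A,\qquad \|X-D\Pi D^*\|\le\theta/4 .
\end{equation}
Taking $G=G_j$ shows that the coefficient of $1$ in $X$ is at least $\theta$.

Let $F_{j+1}={\rm supp}(X)\setminus\{1\}$, which is symmetric. Apply Proposition \ref{step} to $G_j$, $a$, $q$, $M$, $F_{j+1}$, $B$ and $\LL_1,\dots,\LL_j$. This defines $u=u_{j+1}$ and $G_{j+1}$ so that (A) holds. Condition (C) is clear.

To prove (B), let $G$ be $(j+1)$-good. Then $G$ is $j$-good. No element of $F_{j+1}$ is trivial in $G$, so the image of $X$ in $\C G$ has trace at least $\theta$. Lemma \ref{powers} and the choice of $q$ give $p_uXp_u\ge\frac\theta2p_u$. By (\ref{approx}),
\[
p_uD\Pi D^*p_u\ge\tfrac\theta4\,p_u .
\]
Let $\xi\in\bigoplus_{l\le j}p_{u_l}\ell^2G$ and $\zeta\in p_u\ell^2G$, and put $\omega=J_{j+1}^*(\xi,\zeta)=J^*\xi+D^*\zeta$. Since $\Pi J^*=0$, we obtain
\[
\|\omega\|\ge\|\Pi D^*\zeta\|\ge\tfrac12\sqrt\theta\,\|\zeta\|,\qquad
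\sqrt{\eta_j}\,\|\xi\|\le\|J^*\xi\|\le\|\omega\|+\sqrt A\,\|\zeta\| .
\]
So $\|\xi\|$ and $\|\zeta\|$ are bounded by a multiple of $\|\omega\|$ that does not depend on $G$. This is (B).
\end{proof}

\begin{lem}\label{visible}
Assume {\rm (A)--(C)} at stage $j$.
\begin{enumerate}
\item[(a)] We have $\theta(x_i)\ge r_j/k$ for some $i$.
\item[(b)] Every coset of a nontrivial normal subgroup of $G_j$ contains the image of a visible element.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\sum_i\theta(x_i)=\dim\ker J_j$, so (a) follows from (\ref{dimker}). For (b), let $\{1\}\ne N\lhd G_j$. Since $G_j$ is admissible, $N$ is infinite. Suppose that $c\in\ker J_j$ vanishes on a coset $yN$. From $c(yn)=c(y)+yc(n)$ we see that $c$ vanishes on $N$. For $n\in N$ and $\gamma\in G_j$, it follows that
\[
nc(\gamma)=c(n\gamma)=c(\gamma\cdot\gamma^{-1}n\gamma)=c(\gamma).
\]
The only $N$-invariant vector in $\ell^2G_j$ is $0$, so $c=0$. As $\ker J_j\ne0$ by (\ref{dimker}), this proves (b).
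\end{proof}

\begin{proof}[Proof of Theorem \ref{tech}]
Fix a finite generating set $S$ of $G_0$ and an enumeration of $G_0$. For each element $g$ in turn, we perform the following two operations.

\emph{Lowering the dimension.} Choose $x_i$ as in Lemma \ref{visible}(a), and apply Lemma \ref{induct} with $a=x_i$ and $q=\lceil48k^2/r_j^2\rceil$. The inequality $1/q<r_j$ holds because $r_j\le k$.

\emph{Making $g$ a normal generator.} If $g$ is trivial in the current group, do nothing. Otherwise we apply Lemma \ref{induct} a further $2|S|+1$ times. Each time we take $B=\{1,g\}$, so that $g$ stays nontrivial, and we choose $q$ sufficiently large after choosing $a$. The elements $a$ are supplied by Lemma \ref{visible}(b).

First take a visible $a\in\nc g$ and $M=H$. The new relation $(ah)^q=1$ gives $h^q\in\nc g$. From now on let $M$ be the normal closure of $h^q$ in $H$. It is nontrivial and contained in $\nc g$. Next, for each $y\in S$, apply the lemma twice with a visible $a\in y\nc g$, using distinct primes $q$ and $q'$ as exponents. Modulo $\nc g$ the two new relations read $y^q=y^{q'}=1$, so $y\in\nc g$. This use of coprime exponents is taken from \cite{OT}. After these steps, $g$ normally generates the current group.

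Let $Q$ be the direct limit of the groups $G_j$. It is $j$-good for every $j$, since a failure would occur in some $G_l$ with $l\ge j$. In particular $H$ embeds in $Q$. Every nontrivial element normally generates $Q$, so $Q$ is simple. Furthermore $r_j\to0$. Otherwise the first operation would use bounded exponents infinitely often, contradicting (C).

It remains to compute $\bt(Q)$. We claim that the restriction map
\[
Z^1(G_j,\ell^2Q)\to Z^1(H,\ell^2Q)
\]
is surjective. Indeed, a cocycle on $H$ extends to a cocycle $c$ on $G_0$ by (\ref{extend}). Since $J_j$ is surjective, we can add an element of $V(Q)$ to $c$ so that $p_{u_l}c(u_l)=0$ for all $l\le j$. Then $c$ factors through $G_j$ by (\ref{descend}).

The kernel of the restriction map is $\ker J_j$. By (\ref{dimZ}) and (\ref{dimker}),
\[
\dim Z^1(G_j,\ell^2Q)=\bt(H)+1+\dim\ker J_j=\beta+1+r_j .
\]
These Hilbert modules form a decreasing sequence with intersection $Z^1(Q,\ell^2Q)$. Hence $\dim Z^1(Q,\ell^2Q)=\beta+1$, and $\bt(Q)=\beta$ by (\ref{dimZ}).
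\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Suppose that $Q=F_n/R$ is infinite and $\bt(Q)=n-1$. By (\ref{dimZ}), every cocycle $F_n\to\ell^2Q$ factors through $Q$. So the Fox derivatives of all elements of $R$ vanish in $\Z Q$. These derivatives embed $R/[R,R]$ in $(\Z Q)^n$. Hence the free group $R$ is trivial, and $Q$ is not simple. With (\ref{triv}), this proves necessity.

For sufficiency, suppose that $H$ is generated by two elements $y,z$ of order $m$. The group
\[
G_0=\langle H,x_1,\dots,x_{n-1}\mid x_1yx_1^{-1}=z\rangle
\]
is generated by the $n$ elements $y,x_1,\dots,x_{n-1}$. Theorem \ref{tech} applies with $m_1=m$ and $m_i=1$ for $i>1$. It realizes every $\beta$ with
\[
\bt(H)\le\beta<\bt(H)+n-2+\tfrac1m .
\]
For $m\ge3$ and $H=\Z/m*\Z/m$, we have $\bt(H)=1-\frac2m$, and this range is $[1-\frac2m,\,n-1-\frac1m)$. These intervals cover $[\frac13,n-1)$.

To cover $[0,\frac13)$, recall that two non-elementary hyperbolic groups have a common non-elementary hyperbolic quotient \cite{Ols}, \cite[Theorem 1.4]{AMO}. Apply this to $\Z/3*\Z/3$ and a cocompact lattice in ${\rm Sp}(2,1)$, and factor out the maximal finite normal subgroup. The resulting group $H$ is not cyclic, so both generators still have order $3$. It has property (T), so $\bt(H)=0$ \cite{BV}.
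\end{proof}

\section{Simple groups without coprime torsion}

Theorem \ref{main2} asks only for a lower bound on $\bt$, so existing filling results suffice. We use the following two, from \cite[Section 4.2]{FS}. The description of the kernel is the Cohen--Lyndon property \cite{Sun}.

\begin{prop}[Fournier-Facio and Sauer]\label{FS}
Let $G$ be a non-elementary hyperbolic group with no nontrivial finite normal subgroup. Call a pair $(u,q)$, with $u\in G$ of infinite order, \emph{allowed} if it has these properties: the group $G/\nc{u^q}$ is again non-elementary hyperbolic with no nontrivial finite normal subgroup; $u$ has order $q$ in it; and $\nc{u^q}$ is free with basis $\{tu^qt^{-1}\}$, where $t$ runs over a left transversal of $\langle u\rangle\nc{u^q}$ in $G$.
\begin{enumerate}
\item[(a)] For every $q\ge1$, every coset of a nontrivial normal subgroup of $G$ contains an element $u$ such that $(u,q)$ is allowed.
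\item[(b)] If $u$ is special, then $(u,q)$ is allowed for all sufficiently large $q$.
\end{enumerate}
\end{prop}

The kernel of an allowed quotient is free, so such a quotient preserves the orders of torsion elements.

Fix an odd prime $p$. Consider a finite presentation $G=\langle S\mid u_1^{q_1},\dots,u_j^{q_j}\rangle$ in which each $q_l\ge1$ is a power of $p$ and $u_l$ has order $q_l$. For each $l$ and each coset $\gamma\langle u_l\rangle$, attach one disc to the Cayley graph along the loop at $\gamma$ labelled $u_l^{q_l}$. This gives a simply connected $G$-complex $Y$. The action is free away from the centres of the discs, and the stabilizers of the centres are the conjugates of the groups $\langle u_l\rangle$.

Let $\mathcal C$ be the class of non-elementary hyperbolic groups with no nontrivial finite normal subgroup that have such a presentation with $Y$ contractible. It contains $F_2$ and is closed under finite free products.

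\begin{lem}\label{classC}
Let $G\in\mathcal C$.
\begin{enumerate}
\item[(a)] If $(u,q)$ is allowed and $q$ is a power of $p$, then $G/\nc{u^q}\in\mathcal C$.
\item[(b)] Every element of $G$ either has $p$-power order or is a power of a special element.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The group $K=\nc{u^q}$ is free, so it acts freely on $Y$, and $K\backslash Y$ is a classifying space for $K$. The complex of the new presentation is obtained from $K\backslash Y$ by attaching discs along loops that represent a basis of $H_1(K)$. It is therefore acyclic. Being simply connected, it is contractible.

(b) Let $f\in G$ have prime order. By Smith theory \cite[VII.10]{Bro}, its fixed set in $Y$ is nonempty and connected, so it is the centre of a single disc. Thus $f$ has order $p$ and finite centralizer. In particular, all torsion elements have $p$-power order. If $g$ has infinite order, then $E(g)$ contains no involution, so it has a finite normal subgroup with infinite cyclic quotient. That subgroup is centralized by a nontrivial power of $g$, so it is trivial. Hence $E(g)$ is cyclic, and its generator is special.
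\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Call a nontrivial torsion element \emph{strong} if each of its nontrivial powers normally generates the group. Let $e$ be a large power of $p$.

Start with $F_2=\langle x_1,x_2\rangle$, and use Proposition \ref{FS}(a) to create an element $y$ of order $e$. Then use it twice with $q=1$, for the cosets $x_1\nc{y^{e/p}}$ and $x_2\nc{y^{e/p}}$. We obtain a $2$-generated group $A\in\mathcal C$ in which $y$ is strong of order $e$. Let $G_0=A_1*\dots*A_m$ be the free product of $m$ copies of $A$, and let $y_i\in A_i$ be the copy of $y$.

We now impose a sequence of allowed relations $u^q=1$ on $G_0$, with $q$ a power of $p$. We call $1/q$ the \emph{price} of such a relation. The basic move is the following.
\begin{enumerate}
\item[$(*)$] Given $w$ of order $d\ge p$ and $g\ne1$, impose $u^{d/p}=1$ for some $u\in w\nc g$.
\end{enumerate}
Its price is $p/d$, and afterwards $w^{d/p}\in\nc g$. So if $w$ is strong, then $g$ becomes a normal generator.

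First apply $(*)$ with $w=y_i$ and $g=y_1^{e/p}$, for $i=2,\dots,m$. This makes $y_1$ strong, at price $(m-1)p/e$.

Enumerate $G_0=\{g_1,g_2,\dots\}$ and put $e_i=ep^{i-1}$. At the start of round $i$ we have a strong element $w_i$ of order $e_i$, where $w_1=y_1$. The round consists of three steps.
\begin{enumerate}
\item If $g_i\ne1$, apply $(*)$ to $w_i$ and $g_i$.
\item If $g_i$ has infinite order, write it as a power of a special element $s$, by Lemma \ref{classC}(b). Impose $s^q=1$ for a large power $q\ge e_i$ of $p$, by Proposition \ref{FS}(b).
\item Use Proposition \ref{FS}(a) to create an element $w_{i+1}$ of order $e_{i+1}$. Apply $(*)$ to $w_i$ and $w_{i+1}^{e_i}$. This makes $w_{i+1}$ strong.
\end{enumerate}
Round $i$ has price at most $(2p+2)/e_i$. Thus the total price $\sigma$ is at most $\big((m-1)p+4p+4\big)/e$.

All the groups obtained lie in $\mathcal C$. Their direct limit $Q$ is simple by step 1. It is a $p$-group by step 2 and Lemma \ref{classC}(b), and it is infinite by step 3.

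We have $Z^1(G_0,\ell^2Q)=\bigoplus_iZ^1(A_i,\ell^2Q)$. Since $y_i$ has order $e$ in $Q$, the coboundaries show that each summand has dimension at least $1-1/e$. By (\ref{descend}), each relation lowers the dimension by at most its price. Therefore
\[
\bt(Q)+1=\dim Z^1(Q,\ell^2Q)\ge m-\frac me-\sigma ,
\]
which is at least $m-\e$ for large $e$.
\end{proof}

For Theorem \ref{main3} we combine the construction of Higman, Neumann and Neumann \cite{HNN} with the idea, used in \cite{FL}, of preserving $\ell^2$-homology along an increasing union.

\begin{proof}[Proof of Theorem \ref{main3}]
Let $G_0=F_{n+1}$, and form HNN extensions
\[
G_{i+1}=\langle G_i,t_i\mid t_ia_it_i^{-1}=b_i\rangle,\qquad a_i,b_i\in G_i\setminus\{1\}.
\]
All these groups are torsion free. Choose the pairs $(a_i,b_i)$ by a diagonal enumeration, so that any two nontrivial elements of $Q=\bigcup_iG_i$ are conjugate.

Take homology with coefficients in the group von Neumann algebra $\mathcal NQ$, and use the dimension theory of \cite[Chapter 6]{Lueck}. The homology of an infinite cyclic subgroup of $Q$ has dimension zero in every degree. By the Mayer--Vietoris sequence, each map $H_1(G_i;\mathcal NQ)\to H_1(G_{i+1};\mathcal NQ)$ has kernel and cokernel of dimension zero. Homology commutes with direct limits, and a direct limit of modules of dimension zero has dimension zero. So $H_1(G_0;\mathcal NQ)\to H_1(Q;\mathcal NQ)$ also has kernel and cokernel of dimension zero. Hence $\bt(Q)=\bt(F_{n+1})=n$.
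\end{proof}

\section{Open questions}

The proof of Theorem \ref{main1} imposes infinitely many relations, and it keeps $\bt$ positive only because the reciprocals of their exponents are summable. The proof of Theorem \ref{main3} avoids torsion only by adding infinitely many generators. We have not been able to combine the two, and the following remains open.

\begin{quest}
Is there a finitely generated torsion free simple group with positive first $\ell^2$-Betti number?
\end{quest}

Such a group would answer in the negative the question of Fisher and Lodha \cite{FL} whether \cite[Conjecture 1.3]{OT} holds for finitely generated groups.

Theorem \ref{main2} is less precise than Theorem \ref{main1}. To obtain a torsion group one must impose relations $s^q=1$ with no freedom in the choice of $s$, and Lemma \ref{induct} does not apply to them. The theorem also uses about twice as many generators as (\ref{triv}) requires, and it excludes $p=2$.

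\begin{quest}
Given a prime $p$ and an integer $n\ge2$, which numbers are first $\ell^2$-Betti numbers of $n$-generated infinite simple $p$-groups?
\end{quest}

\begin{thebibliography}{99}

\bibitem{AGM} I. Agol, D. Groves, J. F. Manning, Residual finiteness, QCERF and fillings of hyperbolic groups, \emph{Geom. Topol.} 13 (2009).

\bibitem{AMO} G. Arzhantseva, A. Minasyan, D. Osin, The SQ-universality and residual properties of relatively hyperbolic groups, \emph{J. Algebra} 315 (2007).

\bibitem{BV} M. Bekka, A. Valette, Group cohomology, harmonic functions and the first $L^2$-Betti number, \emph{Potential Anal.} 6 (1997).

\bibitem{Bow} B. Bowditch, Relatively hyperbolic groups, \emph{Internat. J. Algebra Comput.} 22 (2012).

\bibitem{Bro} K. S. Brown, \emph{Cohomology of groups}, Springer, 1982.

\bibitem{CDP} M. Coornaert, T. Delzant, A. Papadopoulos, \emph{G\'eom\'etrie et th\'eorie des groupes}, Lecture Notes in Math. 1441, Springer, 1990.

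\bibitem{FL} S. P. Fisher, Y. Lodha, A note on normal generation and the first $\ell^2$-Betti number, arXiv:2608.25988.

\bibitem{FS} F. Fournier-Facio, R. Sauer, Kazhdan groups of dimension 16 with prescribed second $\ell^2$-Betti number, arXiv:2601.00074.

\bibitem{Gab} D. Gaboriau, Co\^ut des relations d'\'equivalence et des groupes, \emph{Invent. Math.} 139 (2000).

\bibitem{HNN} G. Higman, B. H. Neumann, H. Neumann, Embedding theorems for groups, \emph{J. London Math. Soc.} 24 (1949).

\bibitem{IT} A. Ioana, R. Tucker-Drob, A continuum of non-measure equivalent groups, preprint, 2025.

\bibitem{JK} A. Jaikin-Zapirain, S. Kionke, Asymptotic invariants of residually finite just infinite groups, arXiv:2412.14765.

\bibitem{KS} S. Kionke, E. Schesler, Hereditarily just-infinite torsion groups with positive first $\ell^2$-Betti number, arXiv:2401.04542.

\bibitem{Lueck} W. L\"uck, \emph{$L^2$-invariants: theory and applications to geometry and $K$-theory}, Springer, 2002.

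\bibitem{LO} W. L\"uck, D. Osin, Approximating the first $L^2$-Betti number of residually finite groups, arXiv:1011.4739.

\bibitem{Ols} A. Yu. Olshanskii, On residualing homomorphisms and $G$-subgroups of hyperbolic groups, \emph{Internat. J. Algebra Comput.} 3 (1993).

\bibitem{Osi06} D. Osin, Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems, \emph{Mem. Amer. Math. Soc.} 179 (2006).

\bibitem{Osi07} D. Osin, Peripheral fillings of relatively hyperbolic groups, \emph{Invent. Math.} 167 (2007).

\bibitem{OT} D. Osin, A. Thom, Normal generation and $\ell^2$-Betti numbers of groups, \emph{Math. Ann.} 355 (2013). Numbering follows arXiv:1108.2411.

\bibitem{PT} J. Peterson, A. Thom, Group cocycles and the ring of affiliated operators, \emph{Invent. Math.} 185 (2011).

\bibitem{PS} N. Petrosyan, B. Sun, $L^2$-Betti numbers of Dehn fillings, arXiv:2412.16090.

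\bibitem{Pow} R. T. Powers, Simplicity of the $C^*$-algebra associated with the free group on two generators, \emph{Duke Math. J.} 42 (1975).

\bibitem{Sun} B. Sun, Cohomology of group theoretic Dehn fillings I: Cohen--Lyndon type theorems, arXiv:1809.08762.

\end{thebibliography}

\end{document}
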